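\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dcom}{{\lnot\lnot}}
\newcommand{\win}{\mathrel{\widetilde{\in}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\tv}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\WDec}{\operatorname{WDec}}
\newcommand{\DCom}{\mathsf{DCom}}
\newcommand{\NDCom}{\mathsf{NDCom}}
\newcommand{\ADCom}{\mathsf{ADCom}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\IZFR}{\mathsf{IZF_{Rep}}}
\newcommand{\CZF}{\mathsf{CZF}}
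\newcommand{\Base}{\mathsf{CZF^-_{Rep}}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title{The Axiom of Double Complement and the stability of well-foundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon and Hanson showed that Powell's Axiom of Double Complement ($\DCom$) is independent of $\IZF$. We determine its logical content: over $\IZF$, it holds if and only if every relation that is not not well-founded is well-founded. In particular, it implies Markov's principle. We also obtain the optimal form of the independence theorem: it is consistent with $\IZF$ that the members of $V_\omega$ are the only sets with a double complement.

We then characterize the complete Heyting algebras and the Kripke frames that validate $\DCom$. Finally, we prove over $\CZF$ that the Axiom of Anti-Double Complement is equivalent to the negation of Powerset, which answers a question of Jeon and Hanson, and we remove the additional hypotheses from their theorems on realizability.
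\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Powell's interpretation \cite{Powell} of classical set theory in intuitionistic set theory relies on the Axiom of Double Complement $\DCom$. This axiom says that the class
\[
x^\dcom=\{y\mid\lnot\lnot(y\in x)\}
\]
is a set for each set $x$. Grayson \cite{Grayson} related the interpretation to Heyting-valued models. We refer to \cite{JH} for the later history, including the work of Hahanyan.

The closest predecessor of this article is the paper of Jeon and Hanson \cite{JH}. They proved that $\DCom$ is independent of $\IZF$: in the Kripke model over the frame $2^{<\omega}$, the set $V_\omega$ has no double complement. They also showed that linear frames validate $\DCom$, that $\DCom$ implies Powerset over $\CZF$, and that a strong negation of $\DCom$ called $\ADCom$ is consistent with $\CZF$. These results do not tell us which principle is responsible for $\DCom$, how badly it can fail in $\IZF$, or which frames validate it.

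We settle these three problems. Our main theorem (Theorem~\ref{thm:main}) says that, over $\IZF$,
\[
\DCom\iff\text{every relation that is not not well-founded is well-founded.}
\]
Thus $\DCom$, although it has the form of a set existence axiom, is a transfinite version of Markov's principle.

Induction principles of this kind have been studied for other reasons. Hofmann, van Oosten and Streicher \cite{HvOS} formulated a generalized Markov principle in their work on well-foundedness in realizability. Swan \cite{Swan} introduced an equivalent of its double negation case under the name \emph{Markov induction}, and derived Markov's principle from it. We will see that Markov induction is exactly the instance of $\DCom$ for $\omega$. In type theory, Carneiro \cite{Carneiro} isolated the hypothesis that stable membership is not not well-founded, and showed that it implies the double negation of Markov's principle. To our knowledge, such principles have not previously been shown equivalent to the existence of double complements.

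The article is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the background theories and recalls Heyting-valued models.

\item In Section~\ref{sec:wf}, we characterize the sets that have a double complement and prove the main theorem. We also show that $\omega^\dcom$ exists if and only if $V_\omega^\dcom$ exists, if and only if Markov induction holds.

\item In Section~\ref{sec:exact}, we construct, for each infinite regular $\kappa$, a model of $\IZF$ in which $x^\dcom$ exists precisely when $x\in V_\kappa$. The case $\kappa=\omega$ is the largest failure of $\DCom$ that $\IZF$ allows.

\item In Section~\ref{sec:class}, we characterize the complete Heyting algebras that validate $\DCom$. The criterion generalizes precipitousness of ideals, and it becomes elementary for Kripke frames and locally compact spaces. It also shows that no definable set of instances implies $\DCom$, in the sense of Corollary~\ref{cor:instances}.

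\item In Section~\ref{sec:adcom}, we prove over $\CZF$ that $\ADCom$ is equivalent to the negation of Powerset. Hence Subcountability implies $\ADCom$, which answers \cite[Question 3.14]{JH}.

\item In Section~\ref{sec:real}, we prove in $\CZF$ alone that realizability preserves $\DCom$ and its opposite $\NDCom$. In \cite{JH}, the former required $\Sigma$-Separation or the Regular Extension Axiom, and the latter required Powerset.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Set theories and double complements}
See \cite{AR,JH} for the axioms of $\IZF$ and $\CZF$. The theory $\IZFR$ has Replacement instead of Collection. We write $\Base$ for the intuitionistic theory of Extensionality, Pairing, Union, Infinity, $\Delta_0$-Separation, Replacement and $\in$-Induction. It is included in both $\CZF$ and $\IZFR$, and it provides transitive closures and $\in$-recursion. We abbreviate Powerset by $\Pow$ and Exponentiation by $\mathsf{Exp}$. Recall that $\CZF$ proves $\mathsf{Exp}$. Under $\Pow$, we put $V_\alpha=\bigcup_{\beta\in\alpha}\PS(V_\beta)$.

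Let $y\win x$ abbreviate $\lnot\lnot(y\in x)$, and let
\[
\D=\{x\mid x^\dcom\text{ is a set}\}.
\]
By $\Delta_0$-Separation, $x\in\D$ as soon as $x^\dcom$ is included in a set. In particular, $\D$ is closed under subsets. The three axioms considered in \cite{JH} are
\[
\DCom\colon\ \forall x\,(x\in\D),\qquad
\NDCom\colon\ \exists x\,(x\notin\D),\qquad
\ADCom\colon\ \forall x\in\D\,(x\subseteq1).
\]
A set $x$ is \emph{stable} if $x^\dcom=x$. A subset $S$ of $A$ is \emph{stable in $A$} if $A\cap S^\dcom=S$. Inclusion and equality between subsets that are stable in $A$ follow from their double negations.

\subsection{Well-founded relations}
Let $\prec$ be a relation on a class $A$. A subclass $S\subseteq A$ is \emph{inductive} if it contains each $a\in A$ all of whose predecessors lie in $S$. The \emph{$\prec$-induction scheme} says that every inductive class is all of $A$.

If $A$ is a set, we call $\prec$ \emph{well-founded} when every inductive subset equals $A$. In $\IZFR$, this is equivalent to the induction scheme and permits definitions by recursion. In the same theory, each relation on a set has a least inductive subset $W$, its \emph{accessible part}. The set $W$ is closed under predecessors, and $\prec$ is well-founded on $W$.

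\begin{lemma}[$\Base$]\label{lem:transfer}
Suppose that $C\subseteq A$ is closed under $\prec$-predecessors and that $(A',\prec')$ satisfies the induction scheme. If a class function $F\colon C\to A'$ satisfies $b\prec a\to F(b)\prec'F(a)$, then $C$ is included in every $\prec$-inductive class $S$.
\end{lemma}
\begin{proof}
Prove $\forall a\in C\,(F(a)=w\to a\in S)$ by $\prec'$-induction on $w$.
\end{proof}

\subsection{Heyting-valued models}
Our metatheory for these models is $\ZFC$. Let $H$ be a complete Heyting algebra. A \emph{name} is a function from a set of previously constructed names to $H$, and $V^H$ is the class of names. We write $V^H\models\phi$ if $\tv{\phi}=1$. We need the following standard facts; see \cite{Grayson,Bell}.
\begin{itemize}
\item $V^H\models\IZF$, and $\tv{y\in x}=\bigvee_{z\in\dom x}x(z)\land\tv{y=z}$.
\item The map $a\mapsto\check a$ preserves true $\Delta_0$-statements, and $\check\omega$ names $\omega$. If $\lambda$ is an ordinal, then $\check\lambda$ names a \emph{trichotomous} ordinal: any two of its members satisfy $\alpha\in\beta\lor\alpha=\beta\lor\beta\in\alpha$.
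\item For each name $x$, there is an ordinal $\lambda$ with $\tv{x\subseteq V_{\check\lambda}}=1$.
\item (Mixing.) Given pairwise disjoint $e_i\in H$ and names $y_i$, some name $y$ satisfies $e_i\le\tv{y=y_i}$ for all $i$.
\end{itemize}
An element $u\in H$ is \emph{regular} if $\lnot\lnot u=u$. The regular elements form a complete Boolean algebra. Its meets are those of $H$, and its joins are $\sum_iu_i=\lnot\lnot\bigvee_iu_i$.

\section{Double Complement and well-foundedness}\label{sec:wf}
\subsection{Sets that have a double complement}
A difficulty in handling $x^\dcom$ is that double negation does not commute with universal quantifiers, so we cannot assume $\lnot\lnot(x^\dcom=x)$. We avoid it by dividing the double complement into pieces.

\begin{definition}
A set $d\subseteq1$ is \emph{dense} if $\lnot\lnot(0\in d)$. For a dense $d$, let $y\in_dx$ mean $0\in d\to y\in x$, and put
\[
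x^d=\{y\mid y\in_dx\},\qquad \D_d=\{x\mid x^d\text{ is a set}\}.
\]
\end{definition}
Krivine \cite{Krivine} weakens a well-founded relation by a truth value in a similar way in classical realizability.

Clearly $x^d\subseteq x^\dcom$, so $\D\subseteq\D_d$. Conversely, if $y\win x$, then $d=\{0\mid y\in x\}$ is dense and $y\in_dx$. Therefore
\begin{equation}\label{eq:pieces}
x^\dcom=\bigcup_{d\text{ dense}}x^d.
\end{equation}

\begin{lemma}[$\Base$]\label{lem:down}
If $x\in\D_d$ and $y\in_dx$, then $y\in\D_d$ and $y^d\in x^d$.
\end{lemma}
\begin{proof}
Let $z\in_dy$. If $0\in d$, then $y\cup\{z\}=y\in x$. Hence $y\cup\{z\}\in x^d$. This proves $y^d\subseteq\bigcup x^d$, so $y^d$ is a set. If $0\in d$, then also $y^d=y\in x$. Hence $y^d\in x^d$.
\end{proof}

\begin{lemma}[$\Base+\Pow$]\label{lem:up}
Let $J$ be either the symbol $\lnot\lnot$ or a dense set. If $u^J$ is a set for every $u\in x^J\cap\PS(\bigcup x)$, then $x^J$ is a set. In particular, $\D$ is $\win$-inductive and $\D_d$ is $\in_d$-inductive.
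\end{lemma}
\begin{proof}
The class $U=x^J\cap\PS(\bigcup x)$ is a set by $\Delta_0$-Separation. Given $y\in x^J$, let $u=y\cap\bigcup x$. Since $y\in x$ implies $u=y$, we have $u\in U$ and $y\subseteq u^J$. Thus $x^J$ is included in $\bigcup_{u\in U}\PS(u^J)$, which is a set by Replacement.
\end{proof}

\begin{theorem}[$\Base+\Pow$]\label{thm:local}
For each dense $d$, the class $\D_d$ is the least $\in_d$-inductive class. A set has a double complement if and only if it lies in $\D_d$ for every dense $d$.
\end{theorem}
\begin{proof}
The class $\D_d$ is inductive by Lemma~\ref{lem:up}. By Lemma~\ref{lem:down}, we may apply Lemma~\ref{lem:transfer} to the map $x\mapsto x^d$ from $(\D_d,\in_d)$ to $(V,\in)$. Hence $\D_d$ is included in every inductive class. The dense sets form a subset of $\PS(1)$, so the last assertion follows from \eqref{eq:pieces} and Replacement.
\end{proof}

\subsection{Equivalents of $\DCom$}
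\begin{theorem}[$\IZFR$]\label{thm:main}
The following are equivalent, where $\prec$ ranges over relations on sets $A$.
\begin{enumerate}
\item $\DCom$.
\item The $\win$-induction scheme:
$\forall x\,[\forall y\,(\lnot\lnot(y\in x)\to\phi(y))\to\phi(x)]\to\forall x\,\phi(x)$.
\item The accessible part of $\prec$ is always stable in $A$.
\item If every subset of $A$ without a $\prec$-minimal element is empty, then $\prec$ is well-founded.
\item If $\prec$ is not not well-founded, then $\prec$ is well-founded.
\end{enumerate}
The equivalence of (1) and (2) is provable in $\Base+\Pow$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). We use the natural map into Powell's hereditarily stable sets,
\[
\pi(x)=\{\pi(y)\mid y\in x\}^\dcom.
\]
If $y\win x$, then $\pi(y)\in\pi(x)$. Now apply Lemma~\ref{lem:transfer}.

(2)$\Rightarrow$(1). The class $\D$ is $\win$-inductive by Lemma~\ref{lem:up}.

(1)$\Rightarrow$(3). Let $W$ be the accessible part. Define $h(a)=\{h(b)\mid b\prec a\}^\dcom$ by recursion on $W$, and for every $a\in A$ put
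\[
g(a)=\{z\mid a\in W\land z\in h(a)\}^\dcom.
\]
The values of $g$ are stable, and $g$ agrees with $h$ on $W$. The set $C=A\cap W^\dcom$ is closed under predecessors. Suppose that $b\prec a\in C$. If $a\in W$, then $g(b)\in g(a)$. Hence $g(b)\win g(a)$, and stability gives $g(b)\in g(a)$. By Lemma~\ref{lem:transfer}, $C\subseteq W$.

(3)$\Rightarrow$(4). If $a$ were minimal in $A\setminus W$, then its predecessors would lie in $A\cap W^\dcom=W$, and so $a\in W$. Thus $A\setminus W$ has no minimal element, and it is empty by hypothesis. Therefore $A=A\cap W^\dcom=W$.

(4)$\Rightarrow$(5). Suppose that $\prec$ is not not well-founded and that $S\subseteq A$ has no minimal element. Then $A\setminus S$ is inductive. Hence $S$ is not not empty, which means that $S$ is empty. So (4) applies.

(5)$\Rightarrow$(1). Fix a set $a$ and a dense $d$. Take a transitive set $T\supseteq a$, and consider $\in_d$ on $A=\PS(T)$. If $0\in d$, this relation is $\in$ and so is well-founded. As $d$ is dense, (5) shows that $\in_d$ is well-founded on $A$. For $x\in A$, we have $\PS(\bigcup x)\subseteq A$. Hence $A\cap\D_d$ is an inductive subset of $A$ by Lemma~\ref{lem:up}, and $a\in\D_d$. Since $d$ was arbitrary, Theorem~\ref{thm:local} gives $a\in\D$.
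\end{proof}

Over $\CZF$, the axiom $\DCom$ implies $\Pow$ by \cite[Corollary 3.8]{JH} or by Theorem~\ref{thm:pow} below. This gives a predicative version of the theorem.
\begin{corollary}[$\CZF$]
$\DCom$ is equivalent to $\Pow$ together with the $\win$-induction scheme.\qed
\end{corollary}

\subsection{The double complement of $\omega$}
The next result uses the familiar description of unbounded search as recursion on accessibility; compare \cite{Swan,Carneiro}.

\begin{theorem}[$\Base$]
If $\omega^\dcom$ exists, then Markov's principle holds: for every $g\colon\omega\to2$, if $\lnot\lnot\exists n\,(g(n)=1)$, then $\exists n\,(g(n)=1)$.
\end{theorem}
\begin{proof}
The set $d=\{0\mid\exists n\in\omega\,(g(n)=1)\}$ is dense. Let
\[
x_k=\{i\in\omega\mid\forall j\le k+i\,(g(j)=0)\}.
\]
If $n$ is least with $g(n)=1$, then $x_k=\max(n-k,0)$. Hence $x_k\in\omega^d$. Write $l\prec k$ if $l=k+1$ and $g(j)=0$ for all $j\le k$. Then $l\prec k$ implies $x_l\in_dx_k$, so $x_l^d\in x_k^d$ by Lemma~\ref{lem:down}. By Lemma~\ref{lem:transfer}, $\prec$ is well-founded on $\omega$.

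For each $k$, either $g(j)=1$ for some $j\le k$, or $k+1\prec k$. Therefore $\{k\in\omega\mid0\in d\}$ is inductive, and $0\in d$.
\end{proof}

To find the exact strength of this instance, define for a trichotomous ordinal $\lambda$
\[
\nabla\lambda=\{s\subseteq\lambda\mid s\text{ is stable in }\lambda\text{ and }s\win\lambda\}.
\]
The set $\nabla\omega$ is a presentation of the double negation sheafification of $\omega$. In this notation, Swan's \emph{Markov induction} \cite[Section 5]{Swan} states that the relation
\[
t\lhd s\iff\lnot\lnot(s=t\cup\{t\})
\]
is well-founded on $\nabla\omega$.

\begin{lemma}[$\IZFR$]\label{lem:rank}
If $\lambda$ is a trichotomous ordinal and $\win$ is well-founded on $\nabla\lambda$, then $V_\lambda\in\D$.
\end{lemma}
\begin{proof}
For $x\win V_\lambda$, put $\rho(x)=\{\alpha\in\lambda\mid\lnot(x\subseteq V_\alpha)\}$. This set is stable in $\lambda$. Suppose that $\rho(x)\notin\lambda$. If some $\alpha\in\lambda$ satisfied both $\alpha\subseteq\rho(x)$ and $x\subseteq V_\alpha$, then trichotomy would give $\rho(x)=\alpha$. Hence $\alpha\subseteq\rho(x)$ implies $\alpha\in\rho(x)$, and $\rho(x)=\lambda$ by $\in$-induction. This contradicts $x\win V_\lambda$. We have shown that $\rho(x)\in\nabla\lambda$.

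We claim that $y\win x$ implies $\rho(y)\win\rho(x)$. As the conclusion is a negation, we may assume that $y\in x$, $\rho(x)=\alpha\in\lambda$ and $\rho(y)=\beta\in\lambda$. Since $\alpha\notin\rho(x)$, we may also assume $x\subseteq V_\alpha$. Then $y\subseteq V_\gamma$ for some $\gamma\in\alpha$. Thus $\gamma\notin\beta$, and $\beta\in\alpha$ by trichotomy.

The class $V_\lambda^\dcom$ is closed under $\win$-predecessors, and $\D$ is $\win$-inductive. Lemma~\ref{lem:transfer} gives $V_\lambda^\dcom\subseteq\D$, and hence $V_\lambda\in\D$.
\end{proof}

\begin{theorem}[$\IZFR$]\label{thm:omega}
The following are equivalent.
\begin{enumerate}
\item $\omega^\dcom$ exists.
\item Markov induction.
\item $\win$ is well-founded on $\nabla\omega$.
\item $V_\omega^\dcom$ exists.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Given $s\in\nabla\omega$, let $d=\{0\mid s\in\omega\}$ and $C=\nabla\omega\cap\omega^d$, so that $s\in C$. Suppose that $t\lhd u\in C$. If $0\in d$, then $u$ is a nonzero natural number $m+1$. In that case $\lnot\lnot(t=m)$, and $t=m$ by stability. This shows $t\in_du$ and $t\in C$. By Lemmas~\ref{lem:down} and~\ref{lem:transfer}, applied to $u\mapsto u^d$, every member of $C$ is $\lhd$-accessible.

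(2)$\Rightarrow$(3). Let $W$ be the accessible part of $(\nabla\omega,\win)$. We prove by $\lhd$-induction on $s$ that $W$ contains all $t\in\nabla\omega$ with $t\subseteq s$. Given such a $t$, let $u\in\nabla\omega$ satisfy $u\win t$, and put $s'=\{i\in\omega\mid i+1\in s\}$. Then $s'\in\nabla\omega$, $s'\lhd s$ and $u\subseteq s'$. Indeed, these statements follow from their double negations, and they hold if $u,t,s$ are natural numbers with $u<t\le s$. The inductive hypothesis gives $u\in W$. Hence $t\in W$.

Lemma~\ref{lem:rank} gives (3)$\Rightarrow$(4), and $\omega\subseteq V_\omega$ gives (4)$\Rightarrow$(1).
\end{proof}

\section{The largest failure of Double Complement}\label{sec:exact}
$\IZF$ proves $V_\omega\subseteq\D$, because each $V_n$ is stable \cite[Proposition 3.5]{JH}. We now show that this inclusion can be an equality, and that $\omega$ can be replaced by any larger regular cardinal.

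\begin{theorem}[$\ZFC$]\label{thm:exact}
For each infinite regular cardinal $\kappa$, there is a nontrivial complete Heyting algebra $H$ such that
\[
V^H\models\forall x\,(x^\dcom\text{ exists}\leftrightarrow x\in V_{\check\kappa}).
\]
Moreover, $V^H$ satisfies the weak excluded middle $\lnot\phi\lor\lnot\lnot\phi$ for all formulas $\phi$.
\end{theorem}

Let $\B$ be the Boolean completion of the forcing $\kappa^{<\kappa}$. Below each nonzero element of $\B$, there is an antichain of size $\kappa$, and the intersection of fewer than $\kappa$ dense open sets is dense. Let $H$ be the set of ideals of $\B$, including the improper one, that are closed under joins of fewer than $\kappa$ elements. We order $H$ by inclusion and identify $b\in\B$ with its principal ideal. Meets in $H$ are intersections. By regularity of $\kappa$, joins are described by
\begin{equation}\label{eq:join}
b\le\bigvee_iJ_i\iff b\text{ is the Boolean join of fewer than $\kappa$ members of }\bigcup_iJ_i.
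\end{equation}
It follows that $H$ is a complete Heyting algebra. The negation of an ideal is the complement of its Boolean join, so the regular elements of $H$ are exactly the members of $\B$. By \eqref{eq:join}, a join in $H$ of fewer than $\kappa$ regular elements is regular. In particular, the weak excluded middle holds.

\begin{lemma}\label{lem:stable}
For $\alpha<\kappa$, the set $V_{\check\alpha}$ is stable in the model $V^H$. Hence $V^H\models V_{\check\kappa}\subseteq\D$.
\end{lemma}
\begin{proof}
Assume the first assertion for all $\beta<\alpha$. Then $\tv{x\subseteq V_{\check\beta}}$ is regular for every name $x$ and $\beta<\alpha$. Therefore $\tv{x\in V_{\check\alpha}}=\bigvee_{\beta<\alpha}\tv{x\subseteq V_{\check\beta}}$ is regular. The second assertion holds because subsets of stable sets belong to $\D$.
\end{proof}

For a name $x$ and a nonzero $e\in\B$, say recursively that $x$ \emph{reaches $\alpha$ on $e$} if, for each $\beta<\alpha$, there is a name $y$ that reaches $\beta$ on $e$ and satisfies $e\le\tv{y\in x}$. This property persists when we decrease $\alpha$ or $e$, and when we replace $x$ by a name $x'$ with $e\le\tv{x=x'}$.

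\begin{lemma}\label{lem:reach}
If $\alpha<\kappa$, $e\in\B$ and $0<e\le\tv{x\notin V_{\check\alpha}}$, then $x$ reaches $\alpha$ on some nonzero $e'\le e$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. For $\beta<\alpha$, the stability of $V_{\check\beta}$ gives
\[
e\le\lnot\tv{x\subseteq V_{\check\beta}}=\lnot\lnot\bigvee_y\tv{y\in x\land y\notin V_{\check\beta}}.
\]
Let $E_\beta$ be the set of nonzero $e'\le e$ for which some $y$ reaches $\beta$ on $e'$ and satisfies $e'\le\tv{y\in x}$. By the inductive hypothesis, $E_\beta$ is dense open below $e$. Take $e'\in\bigcap_{\beta<\alpha}E_\beta$.
\end{proof}

The descent in the following proof adapts the standard argument that the ideal of bounded subsets of $\kappa$ is not precipitous; see \cite[Chapter 22]{Jech}. For an unbounded $X\subseteq\kappa$, let $X^+$ be the set of $\alpha\in X$ for which the order type $\ot(X\cap\alpha)$ is a successor. Then $X^+$ is unbounded, and
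\begin{equation}\label{eq:ot}
\ot(X^+\cap\alpha)+1=\ot(X\cap\alpha)\qquad\text{for }\alpha\in X^+.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
It remains to prove $\D\subseteq V_{\check\kappa}$. Suppose that $b\in\B$ satisfies $b\le\tv{x\in\D}$ and $b\not\le\tv{x\in V_{\check\kappa}}$. By Lemma~\ref{lem:stable}, the elements $b_\alpha=b\land\tv{x\notin V_{\check\alpha}}$, for $\alpha<\kappa$, are nonzero. They form a decreasing sequence.

We can find pairwise disjoint nonzero $e_\alpha\le b_\alpha$ in $\B$. If the sequence is eventually constant, use an antichain below its final value. Otherwise, use the successive differences of a strictly decreasing subsequence of length $\kappa$. By Lemma~\ref{lem:reach}, we may shrink $e_\alpha$ so that $x$ reaches $\alpha$ on $e_\alpha$. Put
\[
e=\sum_{\alpha<\kappa}e_\alpha,\qquad\delta=\lnot e\lor\bigvee_{\alpha<\kappa}e_\alpha.
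\]
Since $\lnot\delta=0$, the name $d=\{\langle\check0,\delta\rangle\}$ denotes a dense subset of $1$.

For $c\le e$ in $\B$, let $X(c)=\{\alpha\mid c\land e_\alpha\ne0\}$. Call a name $y$ \emph{tall on $c$} if $X(c)$ is unbounded and $y$ reaches $\ot(X(c)\cap\alpha)$ on $c\land e_\alpha$ for each $\alpha\in X(c)$. Call a name $w$ \emph{bad} if there are $y$ and $c$ such that $y$ is tall on $c$ and $c\le\tv{w=y^d}$. We claim:
\begin{equation}\label{eq:bad}
\text{if $y$ is tall on $c$ and }c\le\bigvee_{w\in N}\tv{w=y^d},\text{ then $N$ contains a bad name.}
\end{equation}
By \eqref{eq:join}, $c$ is the Boolean join of fewer than $\kappa$ elements $c_i\le\tv{w_i=y^d}$ with $w_i\in N$. As $X(c)=\bigcup_iX(c_i)$, some $X(c_i)$ is unbounded. Then $y$ is tall on $c_i$, and $w_i$ is bad.

The name $x$ is tall on $e$, and $e\le b\le\tv{\exists w\,(w=x^d)}$. So a bad name exists by \eqref{eq:bad}. Let $w$ be a bad name of least rank, with witnesses $y$ and $c$, and put $Y=X(c)^+$. By \eqref{eq:ot}, for each $\alpha\in Y$ there is a name $z_\alpha$ that reaches $\ot(Y\cap\alpha)$ on $c\land e_\alpha$ and satisfies $c\land e_\alpha\le\tv{z_\alpha\in y}$. Mix these into a name $z$ with $c\land e_\alpha\le\tv{z=z_\alpha}$, and let $c'=\sum_{\alpha\in Y}(c\land e_\alpha)$.

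Then $X(c')=Y$ and $z$ is tall on $c'$. Moreover,
\[
c'\land\delta=\bigvee_{\alpha\in Y}(c\land e_\alpha)\le\tv{z\in y},
\]
so $c'\le\tv{z\in_dy}$. Applying Lemma~\ref{lem:down} inside $V^H$, we obtain
\[
c'\le\tv{z^d\text{ is a set and }z^d\in w}\le\bigvee_{w'\in\dom w}\tv{w'=z^d}.
\]
By \eqref{eq:bad}, $\dom w$ contains a bad name. This contradicts the choice of $w$.
\end{proof}

Taking $\kappa=\omega$ and $\kappa=\omega_1$ gives the following.
\begin{corollary}
If $\mathsf{ZF}$ is consistent, then so are
\begin{enumerate}
\item $\IZF+{}$``a set has a double complement if and only if it belongs to $V_\omega$'', and
\item $\IZF+\NDCom+{}$``$V_\omega$ has a double complement''.\qed
\end{enumerate}
\end{corollary}

\section{Double Complement over Heyting-valued and Kripke models}\label{sec:class}
Throughout this section, we work in $\ZFC$. Let $H$ be a complete Heyting algebra, and let $\B$ be its algebra of regular elements.

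\subsection{The general criterion}
For an infinite ordinal $\lambda$, let $O_\lambda$ be the set of all $f\colon\lambda\to\B$ with pairwise disjoint values and $\sum_\alpha f(\alpha)=1$. For $f,g\in O_\lambda$, put
\[
\|f<g\|=\sum_{\alpha<\beta<\lambda}f(\alpha)\land g(\beta).
\]
These objects are always computed in the ground model $V$.

\begin{definition}
A \emph{point} of $H$ is a filter $P\subseteq H$, lying in $V$ or in a set-generic extension of $V$, that meets every $S\subseteq H$ with $S\in V$ and $\bigvee S\in P$. Write $f<_Pg$ if $\|f<g\|\in P$. We call $H$ \emph{precipitous} if, in every set-generic extension, $<_P$ is well-founded on $O_\lambda$ for all points $P$ and all $\lambda$.
\end{definition}
Thus precipitousness asks that the Boolean power of the ordinals be well-founded when reduced at any point. Theorem~\ref{thm:ideal} will explain the terminology.

\begin{theorem}\label{thm:cha}
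$V^H\models\DCom$ if and only if $H$ is precipitous.
\end{theorem}

We derive this from the next lemma. The idea of testing intuitionistic well-foundedness by descending sequences in extensions of the universe appears in Blass \cite{Blass}.

\begin{lemma}\label{lem:points}
Let $v_\lambda=\tv{{\win}\text{ is well-founded on }\nabla\check\lambda}$.
\begin{enumerate}
\item If a point $P$ contains $v_\lambda$, then $<_P$ is well-founded on $O_\lambda$.
\item If $v_\lambda\ne1$, then there is a point $P$ for which $<_P$ is ill-founded on $O_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in O_\lambda$, define a name $s_f$ by $s_f(\check\alpha)=\sum_{\beta>\alpha}f(\beta)$ for $\alpha<\lambda$. Then $f(\beta)\le\tv{s_f=\check\beta}$, and consequently
\[
\tv{s_f\in\nabla\check\lambda}=1,\qquad\tv{s_f\win s_g}=\|f<g\|.
\]
These names exhaust $\nabla\check\lambda$. Indeed, given a name $s$, let $f(\alpha)=\lnot\lnot\tv{s=\check\alpha}$ for $\alpha>0$, and let $f(0)=\lnot\sum_{\alpha>0}f(\alpha)$. Then $\tv{s\in\check\lambda}\le\tv{s=s_f}$. Since equality on $\nabla\check\lambda$ follows from its double negation, $\tv{s\in\nabla\check\lambda}\le\tv{s=s_f}$.

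(1) Inside $V^H$, define $h(s)=\{h(t)\mid t\in\nabla\check\lambda\land t\win s\}$ on the accessible part. Suppose that $f_{n+1}<_Pf_n$ for all $n$. As $v_\lambda\in P$, there is a name $w_0$ with $\tv{w_0=h(s_{f_0})}\in P$. If $\tv{w_n=h(s_{f_n})}\in P$, then $\tv{h(s_{f_{n+1}})\in w_n}\in P$. Hence some $w_{n+1}\in\dom w_n$ satisfies $\tv{w_{n+1}=h(s_{f_{n+1}})}\in P$. The ranks of the names $w_n$ decrease forever, which is impossible.

(2) Let $a_f=\tv{s_f\text{ is accessible in }\nabla\check\lambda}$. Then
\begin{equation}\label{eq:acc}
v_\lambda=\bigwedge_fa_f,\qquad a_f=\bigwedge_g\bigl(\|g<f\|\to a_g\bigr).
\end{equation}
Force with tuples $(f_0,\dots,f_n;u)$, where $f_i\in O_\lambda$, $u\in H$,
\[
u\le\bigwedge_{i<n}\|f_{i+1}<f_i\|\qquad\text{and}\qquad u\not\le a_{f_n}.
\]
A stronger condition extends the sequence and decreases $u$. There is a condition because $v_\lambda\ne1$.

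Consider a condition as above. By \eqref{eq:acc}, some $g$ satisfies $u\land\|g<f_n\|\not\le a_g$, so its sequence can be lengthened. If $u\le\bigvee S$, then some $s\in S$ satisfies $u\land s\not\le a_{f_n}$, so $u$ can be decreased below a member of $S$. Therefore the last coordinates of a generic filter generate a point $P$, and the union of its sequences is an infinite $<_P$-descending sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cha}]
By Lemma~\ref{lem:points}, $H$ is precipitous if and only if $v_\lambda=1$ for all $\lambda$. If $V^H\models\DCom$, this follows from Theorem~\ref{thm:main}. Conversely, if each $v_\lambda$ is $1$, then $V^H\models V_{\check\lambda}\in\D$ for all $\lambda$ by Lemma~\ref{lem:rank}. Every name denotes a subset of some $V_{\check\lambda}$, so $\DCom$ holds.
\end{proof}

\begin{lemma}\label{lem:incomplete}
Let $b_0\ge b_1\ge\cdots$ be a sequence in $V$ of regular elements with meet $0$. If a point $P$ contains every $b_n$, then $\tv{\omega\in\D}\notin P$.
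\end{lemma}
\begin{proof}
Define $f_k\in O_\omega$ by $f_k(0)=\lnot b_k$ and $f_k(m+1)=b_{k+m}\land\lnot b_{k+m+1}$. Then $\|f_{k+1}<f_k\|=b_k\in P$. By Theorem~\ref{thm:omega}, $\tv{\omega\in\D}=v_\omega$. Now apply Lemma~\ref{lem:points}(1).
\end{proof}

\subsection{Kripke frames and topological spaces}
Recall that $u\ll v$ means that, whenever $v\le\bigvee S$, the element $u$ is below the join of a finite subset of $S$. The algebra $H$ is \emph{continuous} if $v=\bigvee\{u\mid u\ll v\}$ for all $v$. For such algebras, the criterion needs no forcing, and $\DCom$ reduces to a single instance.

\begin{theorem}\label{thm:cont}
If $H$ is continuous, the following are equivalent.
\begin{enumerate}
\item $V^H\models\DCom$.
\item $V^H\models$ ``$\omega^\dcom$ exists''.
\item Every sequence $u_0\gg u_1\gg\cdots$ of nonzero elements satisfies $\bigwedge_n\lnot\lnot u_n\ne0$.
\end{enumerate}
\end{theorem}
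\begin{proof}
(1)$\Rightarrow$(2) is immediate.

(2)$\Rightarrow$(3). The set $\{m\in H\mid\forall n\,(u_n\not\le m)\}$ contains $0$. It is closed under joins of chains because $u_{n+1}\ll u_n$. Let $m$ be a maximal member, and put $P=\{u\mid u\not\le m\}$. If $u,v\in P$, then some $u_n$ lies below both $u\lor m$ and $v\lor m$, hence below $(u\land v)\lor m$. Thus $u\land v\in P$. It follows that $P$ is a point containing all $\lnot\lnot u_n$, and Lemma~\ref{lem:incomplete} gives (3).

(3)$\Rightarrow$(1). Suppose that some extension contains a point $P$ and a $<_P$-descending sequence $\langle f_n\rangle$ in $O_\lambda$. By continuity, each $v\in P$ has some $u\ll v$ in $P$. So we can choose elements $u_n\in P$ successively such that
\[
0\ne u_n\le\|f_{n+1}<f_n\|\qquad\text{and}\qquad u_{n+1}\ll u_n.
\]
The finite sequences of pairs $(f_n,u_n)$ obeying the displayed conditions form a tree in $V$. Since well-foundedness is absolute, this tree has an infinite branch in $V$. We may therefore assume that both sequences lie in $V$.

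By (3), $b=\bigwedge_n\lnot\lnot u_n$ is nonzero, and $b\le\|f_{n+1}<f_n\|$ for all $n$. Let $\alpha$ be least such that $b\land f_n(\alpha)\ne0$ for some $n$. Then $b\land f_n(\alpha)$ meets $f_{n+1}(\beta)$ for some $\beta<\alpha$, a contradiction. Hence $H$ is precipitous.
\end{proof}

We apply this to Lubarsky's Kripke model $V^{\mathbb P}$ over a partial order $\mathbb P$, as presented in \cite[Section 4]{JH}; see also \cite{Lubarsky}. A member of $V^{\mathbb P}(p)$ is a function $a$ on ${\uparrow}p=\{q\mid q\ge p\}$ such that $a(q)\subseteq V^{\mathbb P}(q)$, and such that restriction to ${\uparrow}r$ maps $a(q)$ into $a(r)$ for $r\ge q$.

Let $H$ be the algebra of upward closed subsets of $\mathbb P$. Define $K_p\colon V^H\to V^{\mathbb P}(p)$ by
\[
K_p(x)(q)=\{K_q(y)\mid y\in\dom x\land q\in x(y)\}.
\]
These maps commute with restriction. They are also onto: given $a$, choose inductively a name $x_b$ with $K_q(x_b)=b$ for each $q\ge p$ and $b\in a(q)$, and put $x(y)=\bigcup\{{\uparrow}q\mid\exists b\in a(q)\,(x_b=y)\}$ on these names. Then $K_p(x)=a$. Induction on names and then on formulas shows that $p\in\tv{\phi(\vec x)}$ if and only if $p$ forces $\phi(K_p(\vec x))$. Thus $V^H$ and $V^{\mathbb P}$ validate the same sentences.

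Call two nodes \emph{compatible} if they have a common upper bound.

\begin{corollary}\label{cor:kripke}
For every frame $\mathbb P$, the following are equivalent.
\begin{enumerate}
\item $V^{\mathbb P}\models\DCom$.
\item $V^{\mathbb P}\models$ ``$\omega^\dcom$ exists''.
\item For every chain $p_0\le p_1\le\cdots$, there is a node $q$ such that every $r\ge q$ is compatible with every $p_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
In $H$, we have $u\ll v$ exactly when $u\subseteq\bigcup_{p\in F}{\uparrow}p$ for some finite $F\subseteq v$. So $H$ is continuous. Condition (3) is Theorem~\ref{thm:cont}(3) for sequences of the form $u_n={\uparrow}p_n$.

This special case implies the general one. Given nonempty $u_0\gg u_1\gg\cdots$, choose finite $F_n\subseteq u_n$ with $u_{n+1}\subseteq\bigcup_{p\in F_n}{\uparrow}p$. K\H{o}nig's lemma gives a chain with $p_n\in F_n$, and then ${\uparrow}p_n\subseteq u_n$.
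\end{proof}

Condition (3) holds for linear frames, the case treated in \cite[Theorem 5.1]{JH}. It also holds for directed frames, and for frames in which countable chains are bounded, such as finite frames, $2^{\le\omega}$ and $2^{<\omega_1}$. It fails above every node of $2^{<\omega}$. Hence even $\omega$ has no double complement in the model of Jeon and Hanson.

\begin{corollary}
Let $H$ be the algebra of open subsets of a Hausdorff space $X$.
\begin{enumerate}
\item If $X$ is locally compact, then $V^H\models\DCom$ if and only if every nonempty $G_\delta$ subset of $X$ has nonempty interior.
\item If $X$ is first countable and has no isolated points, then $V^H\models\omega\notin\D$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The algebra $H$ is continuous, and $u\ll v$ means that $\overline u$ is a compact subset of $v$. For nonempty $u_0\gg u_1\gg\cdots$, the set $\bigcap_nu_n$ is a nonempty $G_\delta$ whose interior is $\bigwedge_n\lnot\lnot u_n$. Every nonempty $G_\delta$ includes a set of this form. Apply Theorem~\ref{thm:cont}.

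(2) Let $\langle u_n\rangle$ be a decreasing base of open neighborhoods of $t\in X$. Then $\bigcap_n\overline{u_n}=\{t\}$, so $\bigwedge_n\lnot\lnot u_n=0$. The open neighborhoods of $t$ form a point of $H$, and Lemma~\ref{lem:incomplete} gives $t\notin\tv{\omega\in\D}$.
\end{proof}

\subsection{Precipitous ideals}
Let $I$ be a proper ideal on a set $Z$, and let $\mathbb C$ be the Boolean completion of $\PS(Z)/I$. A generic ultrafilter $G$ on $\mathbb C$ induces the ultrafilter $U_G=\{A\in\PS(Z)^V\mid[A]\in G\}$. Recall that $I$ is \emph{precipitous} if the ultrapower of $V$ by $U_G$, formed with functions from $V$, is always well-founded \cite[Chapter 22]{Jech}. Put
\[
H_I=\{(A,c)\in\PS(Z)\times\mathbb C\mid c\le[A]\}.
\]
This set is closed under coordinatewise joins and finite meets, so it is a complete Heyting algebra.

\begin{theorem}\label{thm:ideal}
$V^{H_I}\models\DCom$ if and only if $I$ is precipitous. If $I$ is $\kappa$-complete, then $V^{H_I}\models V_{\check\lambda}\in\D$ for every infinite $\lambda<\kappa$.
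\end{theorem}
\begin{proof}
We have $\lnot(A,c)=(Z\setminus A,[Z\setminus A])$, so the regular elements are the pairs $(A,[A])$. Hence we can identify $O_\lambda$ with the set of functions $Z\to\lambda$. Then $\|f<g\|=(A,[A])$ for $A=\{z\mid f(z)<g(z)\}$.

Let $P$ be a point. If $(Z,0)\in P$, then $(\{z\},0)\in P$ for some $z$. In this case, $f<_Pg$ means $f(z)<g(z)$, which is a well-founded relation.

If $(Z,0)\notin P$, then $G=\{c\mid(Z,c)\in P\}$ is a $V$-generic ultrafilter on $\mathbb C$. From $(Z,c)=(A,c)\lor(Z,0)$, we get $P=\{(A,c)\in H_I\mid c\in G\}$. Conversely, this formula defines a point for every generic $G$. For such a point, $<_P$ is the order of the ultrapower of $\lambda$ by $U_G$. The first assertion now follows from Theorem~\ref{thm:cha}.

If $I$ is $\kappa$-complete and $\lambda<\kappa$, then every $f\in O_\lambda$ is constant on a set in $U_G$. So $<_P$ is well-founded on $O_\lambda$ for all points. The second assertion follows from Lemmas~\ref{lem:points} and~\ref{lem:rank}.
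\end{proof}

\begin{corollary}\label{cor:instances}
Let $\phi(x)$ be a formula with no other free variables, and suppose that $\ZFC+{}$``$\{x\mid\phi(x)\}$ is a set'' is consistent. Then $\IZF+\forall x\,(\phi(x)\to x\in\D)$ does not prove $\DCom$.
\end{corollary}
\begin{proof}
Work in the given extension of $\ZFC$. Choose an infinite $\lambda$ with $\{x\mid\phi(x)\}\subseteq V_\lambda$ and a regular $\kappa>\lambda$. The ideal $I$ of bounded subsets of $Z=\kappa$ is $\kappa$-complete and is not precipitous \cite[Chapter 22]{Jech}. Thus $V^{H_I}$ validates $V_{\check\lambda}\in\D$ but does not validate $\DCom$.

Each $(\{z\},0)$ is an atom of $H_I$, and below an atom the model is a two-valued copy of $V$. Hence
\[
(Z,0)\le\tv{\forall x\,(\phi(x)\to x\subseteq V_{\check\lambda})}.
\]
Since $\lnot\lnot(Z,0)=1$, the model validates $\forall x\,(\phi(x)\to x^\dcom\subseteq V_{\check\lambda}^\dcom)$. It therefore validates $\forall x\,(\phi(x)\to x\in\D)$.
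\end{proof}

\section{$\ADCom$ and Powerset}\label{sec:adcom}
Let $\WDec(1)=\{p\subseteq1\mid0\notin p\lor\lnot\lnot(0\in p)\}$. Jeon and Hanson showed that $\ADCom$ holds exactly when $\WDec(1)$ is not a set \cite[Theorem 3.17]{JH}. They left open the strength of the existence of $\WDec(1)$. It turns out to be equivalent to Powerset.

\begin{theorem}[$\Base+\mathsf{Exp}$]\label{thm:pow}
The following are equivalent.
\begin{enumerate}
\item $\Pow$.
\item $\WDec(1)$ is a set.
\item Some set with an inhabited element has a double complement.
\end{enumerate}
Consequently, $\ADCom$ is equivalent to $\lnot\Pow$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) follows from $\Delta_0$-Separation. For (2)$\Rightarrow$(3), note that $\lnot\lnot(p=1)$ implies $p\subseteq1$, because $1$ is stable. Hence $\{1\}^\dcom\subseteq\WDec(1)$.

(3)$\Rightarrow$(1). Suppose that $y\in x\in a\in\D$. For $p\subseteq1$, define
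\begin{align*}
w_p&=\{z\in x\mid0\in p\lor0\notin p\},\\
f_p&=\{\langle z,i\rangle\in x\times2\mid(0\in p\land i=1)\lor(0\notin p\land i=0)\}.
\end{align*}
Then $\lnot\lnot(w_p=x)$, so $w_p\in a^\dcom$. Moreover, $f_p$ is a function from $w_p$ to $2$, and $p=\{0\mid\langle y,1\rangle\in f_p\}$. Thus $\PS(1)$ is the image of the set $\bigcup_{w\in a^\dcom}{}^w2$ under $f\mapsto\{0\mid\langle y,1\rangle\in f\}$. Finally, $\PS(b)$ is an image of ${}^b\PS(1)$ for every set $b$.

The negation of (3) says that every element of every $a\in\D$ is empty, which is $\ADCom$.
\end{proof}

\begin{corollary}[$\CZF$]
Subcountability, the statement that every set is an image of a subset of $\omega$, implies $\ADCom$.
\end{corollary}
\begin{proof}
If $S\subseteq\omega$ and $f\colon S\to\PS(\omega)$, then $\{n\in S\mid n\notin f(n)\}$ is not a value of $f$. So Subcountability refutes $\Pow$.
\end{proof}

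\section{Realizability without additional hypotheses}\label{sec:real}
Let $\mathcal A$ be a partial combinatory algebra. We use the realizability universe $V(\mathcal A)$ of \cite{Rathjen}, which is the least class containing every subset of $\mathcal A\times V(\mathcal A)$. Unbounded quantifiers are realized uniformly. A negation $\lnot\phi$ is realized, by any element, exactly when $\phi$ has no realizer.

Define by recursion
\[
a^\circ=\{c^\circ\mid\exists e\,(\langle e,c\rangle\in a)\}\quad\text{for }a\in V(\mathcal A),
\qquad
\check x=\{\langle\mathbf0,\check y\rangle\mid y\in x\}\quad\text{for }x\in V.
\]
Then $\check x^\circ=x$. By induction on names, if $a=b$ is realized then $a^\circ=b^\circ$, and if $a\in b$ is realized then $a^\circ\in b^\circ$. There is also a fixed $\mathbf r\in\mathcal A$ that realizes $c\in b$ whenever $\langle\mathbf0,c\rangle\in b$.

The following theorem strengthens \cite[Theorems 7.3 and 7.4]{JH}. We follow the outline of their proofs, with the map $a\mapsto a^\circ$ taking the place of their rank estimates.

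\begin{theorem}[$\CZF$]
$\DCom$ holds if and only if $V(\mathcal A)\models\DCom$. If $\NDCom$ holds, then $V(\mathcal A)\models\NDCom$.
\end{theorem}
\begin{proof}
Assume $\DCom$, so that $\Pow$ holds. By $\in$-induction, $N(x)=\{a\in V(\mathcal A)\mid a^\circ=x\}$ is a set for every $x$. Indeed, it is separated from $\PS(\mathcal A\times\bigcup_{y\in x}N(y))$ using the restriction of $a\mapsto a^\circ$ to that set. Given $a\in V(\mathcal A)$, put
\[
b=\{\mathbf0\}\times\bigcup\{N(y)\mid y\in(a^\circ)^\dcom\}.
\]
If $c\win a$ is realized, then $c^\circ\win a^\circ$, so $\mathbf r$ realizes $c\in b$. Hence the constant function with value $\mathbf r$ realizes $\DCom$.

Now drop the assumption $\DCom$. Suppose that $\forall z\,(z\win\check x\to z\in b)$ is realized for some $b\in V(\mathcal A)$. If $y\win x$, then $\check y\win\check x$ is realized. Hence $\check y\in b$ is realized, and $y\in b^\circ$. Thus $x\in\D$. This shows that $V(\mathcal A)\models\DCom$ implies $\DCom$. It also shows that if $x\notin\D$, then $\check x$ witnesses $\NDCom$ in $V(\mathcal A)$.
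\end{proof}

\end{document}
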